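\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\pf}{\noindent{\em Proof: \quad }}
\newcommand{\done}{\hfill $\blacksquare$\medskip}
\def\BRT{{Bollob\'as--Riordan--Tutte }}

\begin{document}

\title{Approximating the\\ \BRT polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The \BRT polynomial $C(\G;X,Y,Z)$ of an oriented ribbon graph is a sum of nonnegative terms when $X\geq1$ and $Y,Z>0$. Let $\Lambda$ be the largest of $(X-1)YZ$, $Z^{-1/2}$ and their product. For $\Lambda\leq1$ we give a fully polynomial randomized approximation scheme for $C$, with no restriction on the genus. For $\Lambda>2$ and $Z\neq1$ we prove that approximating $C$ is NP-hard. Thus the theorems of Anari, Liu, Oveis Gharan and Vinzant and of Goldberg and Jerrum on the Tutte polynomial both extend to ribbon graphs, and the second becomes an NP-hardness theorem as soon as the genus is taken into account.
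\end{abstract}

\section{Introduction}

An {\em oriented ribbon graph} is an oriented surface with boundary, built from discs (vertices) and rectangles (edges). Bollob\'as and Riordan \cite{BR1,BR2} attached to it a polynomial $C(\G;X,Y,Z)$ that counts spanning subgraphs by components, nullity and genus. At $Z=1$ it is the Tutte polynomial $T_G(X,1+Y)$ of the underlying graph. Champanerkar, Kofman and Stoltzfus \cite{CKS} regrouped this sum as a sum over {\em quasi-trees}, the spanning subgraphs with one boundary component. Their expansion has fewer terms, but still exponentially many, and exact evaluation is \#P-hard already at most points with $Z=1$ \cite{JVW}. This leaves the question of where $C$ can be approximated efficiently.

For $T_G(x,y)$ with $x\geq1$ and $y>1$, the known answers depend on $q=(x-1)(y-1)$. There is a fully polynomial randomized approximation scheme (FPRAS) for $q\leq1$ by Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV}, and for $q=2$ by Jerrum and Sinclair \cite{JS}. For $q>2$, Goldberg and Jerrum \cite{GJ} proved that approximation is \#BIS-hard, that is, at least as hard as approximately counting independent sets in bipartite graphs.

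For ribbon graphs, the closest work concerns quasi-trees alone. They are counted by a determinant in the oriented case \cite{MMN}, and Anari \cite{Anari} samples them by a local random walk. In the non-orientable case their number is \#P-complete \cite{Whistler}, but it has an FPRAS by the work of Chen and Liu on Euler tours \cite{CL}. Here we treat the polynomial in all three variables.

In Section \ref{weights}, we assign weights to the partial resolutions of \cite{CKS}. In Section \ref{main}, we state the main theorem, Theorem \ref{mainthm}, in which a number $\Lambda(X,Y,Z)$ takes the place of $q$. It is not a complete classification: we do not settle the range $1<\Lambda\leq2$. Section \ref{walk} proves the algorithmic half of the theorem. Sections \ref{networks}, \ref{phases} and \ref{reduction} prove the hardness half. In Section \ref{example}, we compute the constants at one hard point.

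\section{Weights of partial resolutions}\label{weights}

Let $\G$ be a connected oriented ribbon graph with edge set $E$, and let $m=|E|\geq1$. We identify a spanning subgraph with its edge set $H\subseteq E$. Its boundary is $\gamma_H$, and the components of $\gamma_H$ are its {\em faces}. We write $k(H)$, $f(H)$, $n(H)$ and $g(H)$ for the number of components, the number of faces, the nullity and the genus. Then
$$n(H)=|H|-v(\G)+k(H),\qquad 2g(H)=k(H)+n(H)-f(H),$$
and
\begin{equation}\label{statesum}
C(\G;X,Y,Z)=\sum_{H\subseteq E}(X-1)^{k(H)-1}\,Y^{n(H)}\,Z^{g(H)}.
\end{equation}
Throughout, $X\geq1$ and $Y,Z>0$ are fixed rational numbers, and $0^0=1$. Put
$$q=(X-1)YZ,\qquad \delta=Z^{-1/2},\qquad \beta=YZ^{1/2}.$$
Substituting for $n(H)$ and $g(H)$ gives, term by term,
\begin{equation}\label{cluster}
C(\G)=\frac{\beta^{1-v(\G)}}{\delta}\sum_{H\subseteq E}q^{k(H)-1}\,\delta^{f(H)}\,\beta^{|H|}.
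\end{equation}
So $q$ is a weight per component and $\delta$ is a weight per face.

For every edge $e$, the curve $\gamma_H$ contains two opposite sides of the rectangle $e$: its two ends if $e\notin H$, and the other two sides if $e\in H$. We say that $e$ {\em joins} the faces that contain these sides, and the components of $H$ that contain these faces.

\begin{defn}
For $H,J\subseteq E$, let $f(H;J)$ be the number of components of the union of $\gamma_H$ with the rectangles in $J$. Set
$$w(H;J)=q^{k(H\cup J)}\,\delta^{f(H;J)},\qquad w(H)=w(H;\emptyset).$$
\end{defn}
This union is, up to homotopy, the set $\Gamma(\rho)$ of \cite[Section 4]{CKS}, where $\rho$ agrees with $H$ outside $J$ and leaves $J$ unresolved. The property we need is that {\em $w(H;J)$ depends only on $J$ and $H\setminus J$}.

\begin{prop}\label{psd}
Let $0<q,\delta\leq1$. For every $H$ there is a symmetric matrix $M_H$, indexed by $E$, such that
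$$M_H(e,e)=\frac{w(H)}{w(H;e)},\qquad
M_H(e,e')=\frac{w(H)\,w(H;e,e')}{w(H;e)\,w(H;e')}\quad(e\neq e'),$$
and $\sum_{e,e'}M_H(e,e')\,a_ea_{e'}\leq\big(\sum_e a_e\big)^2$ for all real $(a_e)$.
\end{prop}
\pf
Let $A(e,e')=1$ if $e$ and $e'$ join the same two distinct components of $H$, and $A(e,e')=0$ otherwise. Define $B(e,e')$ in the same way with faces. We allow $e=e'$. Adding $e$ to $J=\emptyset$ lowers the two exponents in $w$ by $A(e,e)$ and $B(e,e)$. For two distinct edges these decreases add, with corrections $A(e,e')$ and $B(e,e')$. Hence, entry by entry,
$$M_H=q^{A}\delta^{B},\qquad 1-M_H=(1-q)A+(1-\delta)\,q^{A}B.$$
Each of $A$ and $B$ consists of disjoint all-ones diagonal blocks. A pair of faces determines a pair of components, so $A$ is constant on every block of $B$. Both terms on the right are therefore positive semidefinite.
\done

\section{Main results}\label{main}

An FPRAS is a randomized algorithm which, given $\G$ and $\e>0$, runs in time polynomial in $m$ and $1/\e$, and with probability at least $3/4$ returns the required value within a factor $1\pm\e$. Let
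$$\Lambda=\max\{q,\ \delta,\ q\delta\}
=\max\big\{(X-1)YZ,\ Z^{-1/2},\ (X-1)YZ^{1/2}\big\}.$$

\begin{thm}\label{mainthm}
Fix rational numbers $X\geq1$ and $Y,Z>0$, and consider $C(\G;X,Y,Z)$ for connected oriented ribbon graphs $\G$ with $m$ edges.
\begin{enumerate}
\item[(i)] If $\Lambda\leq1$, then $C(\G;X,Y,Z)$ has an FPRAS.
\item[(ii)] If $\Lambda>2$ and $Z\neq1$, then for every $\e\in(0,1)$ it is NP-hard to approximate $C(\G;X,Y,Z)$ within a factor $\exp(m^{1-\e})$.
\end{enumerate}
\end{thm}

Taking $(X,Y)=(1,1)$ and $(2,1)$, we obtain the following.

\begin{cor}
The sum of $Z^{g(H)}$ over connected spanning subgraphs has an FPRAS for $Z\geq1$, and is NP-hard to approximate for $0<Z<1/4$. The sum over all spanning subgraphs is NP-hard to approximate for $0<Z<1/4$ and for $Z>2$.
\end{cor}

\begin{rmk}\rm\
\begin{enumerate}
\item At $Z=1$ we have $\Lambda=\max\{q,1\}$, and (i) is the case of \cite{ALOV} that concerns graphs. The points with $\Lambda>2$ and $Z=1$ are \#BIS-hard by \cite{GJ}. By (ii), every sufficiently small change of $Z$ at such a point makes the problem NP-hard.
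\item The region in (i) is $Z\geq1$, $(X-1)YZ\leq1$. It is bounded by the Tutte plane and by the surface on which $C$ satisfies a duality relation (see \cite{CKS}).
\item The term $q\delta$ in $\Lambda$ gives hard points at which the component weight and the face weight are both less than $2$. See Section \ref{example}.
\item The proof of (i) does not use orientability. It applies to all ribbon graphs, with $2g(H)$ read as the Euler genus.
\end{enumerate}
\end{rmk}

\subsection{Sampling quasi-trees}

The proof of (i) produces, in polynomial time, a random $H$ whose law is within total variation distance $\e$ of the law proportional to the terms of (\ref{statesum}). This lets us sample from the quasi-tree expansion as well.

\begin{prop}
If $\Lambda\leq1$, a quasi-tree can be sampled with probability proportional to its term in the expansion of \cite{CKS}, up to total variation error $\e$, in time polynomial in $m$ and $1/\e$.
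\end{prop}
\pf
By \cite[Sections 4 and 5]{CKS}, the leaves of a binary tree of partial resolutions partition the spanning subgraphs into intervals. Each interval contains one quasi-tree, whose term is the sum of (\ref{statesum}) over the interval. The branching at a node, and the quasi-tree at a leaf, are found by testing sets $\Gamma(\rho)$ for connectedness. So we sample $H$ and descend to the leaf that contains it.
\done

\section{A random walk on spanning subgraphs}\label{walk}

Assume $0<q,\delta\leq1$, and let $\mu(H)=\beta^{|H|}w(H)$. Write $H^e=H\triangle\{e\}$. Let $x_e(H)$ be $\beta/(1+\beta)$ if $e\notin H$ and $1/(1+\beta)$ if $e\in H$. For a function $\varphi$ on spanning subgraphs, put $\nabla_e\varphi(H)=\varphi(H^e)-\varphi(H)$ and
$$L\varphi(H)=\sum_e x_e(H)\,\frac{w(H;e)}{w(H)}\,\nabla_e\varphi(H).$$
The number $c_e(H)=\beta^{|H|}x_e(H)\,w(H;e)$ is the same at $H$ and $H^e$. So $L$ is self-adjoint in $\ell^2(\mu)$, its kernel consists of the constants, and
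$$\langle\varphi,-L\varphi\rangle=\frac12\sum_{H,e}c_e(H)\big(\nabla_e\varphi(H)\big)^2.$$

\begin{thm}\label{gap}
Every nonzero eigenvalue of $-L$ is at least $1$.
\end{thm}

We use the discrete Bochner method of Boudou, Caputo, Dai Pra and Posta \cite{BCDP}. See \cite{CGVY} for a recent use of it in approximate counting.

\medskip
\pf
Apply Proposition \ref{psd} at each $H$, with $a_e$ the $e$th term of $L\varphi(H)$. This gives
\begin{align*}
\|L\varphi\|^2\ \geq{}&\ \sum_{H,e}c_e(H)\,x_e(H)\big(\nabla_e\varphi(H)\big)^2\\
&+\sum_{e\neq e'}\sum_H\beta^{|H|}x_e(H)x_{e'}(H)\,w(H;e,e')\,
\nabla_e\varphi(H)\,\nabla_{e'}\varphi(H).
\end{align*}
Since $x_e(H)+x_e(H^e)=1$, the first sum is $\langle\varphi,-L\varphi\rangle$. In the second, the coefficient is constant on the four subgraphs $H,H^e,H^{e'},H^{ee'}$. The sum of $\nabla_e\varphi\,\nabla_{e'}\varphi$ over these four is
$$\big(\varphi(H)-\varphi(H^e)-\varphi(H^{e'})+\varphi(H^{ee'})\big)^2\geq0.$$
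Thus $\|L\varphi\|^2\geq\langle\varphi,-L\varphi\rangle$, and every eigenvalue $\theta\geq0$ of $-L$ satisfies $\theta^2\geq\theta$.
\done

\noindent{\em Proof (Theorem \ref{mainthm}(i)):}\quad
First let $q>0$. Every rate in $L$ is at most $1/(q\delta)$, so $I+\frac{q\delta}{2m}L$ is a lazy reversible Markov chain. Its stationary law is proportional to $\mu$, and its spectral gap is at least $q\delta/2m$. Its steps are computable in polynomial time, and its least stationary probability is at least $\exp(-O(m\log(2/q\delta)))$. By the spectral bound on mixing time \cite[Chapter 12]{LP}, it samples within total variation distance $\e$ in time polynomial in $m$, $1/(q\delta)$ and $\log(1/\e)$.

For $0\leq\tau\leq1$ let $S_\tau=\sum_H\beta^{|H|}w(H)^\tau$. The sampler applies to each of these sums, with parameters $q^\tau,\delta^\tau$. We know $S_0=(1+\beta)^m$, and by (\ref{cluster}) we want $S_1$. Take $T=1+\lceil(3m+2)\log(1/q\delta)\rceil$. As $k(H)+f(H)\leq3m+2$, the ratio $S_{(j+1)/T}/S_{j/T}$ is the mean of $w(H)^{1/T}\in[\exp(-1),1]$ under a law that we can sample. By Hoeffding's inequality, polynomially many samples estimate all $T$ ratios with relative error $\e/4T$, with probability at least $3/4$. Their product gives the FPRAS.

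Now let $X=1$. Write $C(\G;1+\eta,Y,Z)=\sum_jC_j\eta^j$. Adding an edge between two components changes neither nullity nor genus, so $C_{j+1}\leq mC_j$. Hence $C_0\leq\sum_jC_j\eta^j\leq C_0/(1-m\eta)$ for $m\eta<1$. Take $\eta=\min\{\e/4m,\,1/YZ\}$. Then $1/q$ is polynomially bounded, and the first case gives both the estimate and the sampler.
\done

\section{Networks of transpositions}\label{networks}

The ribbon graphs needed for Theorem \ref{mainthm}(ii) are most easily described by products of transpositions.

\begin{defn}
A {\em network} $\N$ consists of
\begin{itemize}
\item a finite set of {\em wires}, partitioned into classes of {\em tied} wires;
\item a nonempty set of {\em open} wires, all in one class, called the {\em ground};
\item a sequence of {\em switches}. A switch is a pair of distinct wires, and it is either {\em forced} or has a weight $y_e>0$.
\end{itemize}
A {\em state} is a set $H$ of switches that contains the forced ones. Let $\s_H$ be the product of its transpositions, applied in order. A cycle of $\s_H$ is {\em closed} if it has no open wire, and $c(H)$ is the number of closed cycles. Let $k(H)$ be the number of components of the graph $H$ after tied wires are identified. Define
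$$\Phi(\N)=\sum_H q^{k(H)-1}\,\delta^{c(H)}\prod_{e\in H\ \mathrm{unforced}}y_e .$$
\end{defn}
We only use networks that are connected, in the sense that $k=1$ for the set of all switches. A {\em random state} is drawn with probability proportional to its term in $\Phi$.

\begin{prop}\label{simulate}
Fix a finite set of positive rational weights. Given a network $\N$ with these weights, one can compute in polynomial time a connected oriented ribbon graph $\G$ and a positive $\kappa\in\mathbb{Q}(\delta)$ with
$\Phi(\N)\leq\kappa\,C(\G)\leq4\,\Phi(\N)$.
\end{prop}
\pf
We remove the features of a network one at a time.

{\em Open wires.} Let these be $o_1,\dots,o_s$. For $j=2,\dots,s$, append the switches $(o_j\,o_{j-1}),\dots,(o_2\,o_1)$, giving $(o_i\,o_{i-1})$ weight $i-1$. Choose each appended switch independently with odds equal to its weight. The $j$th batch sends $o_j$ to a uniform element of $\{o_1,\dots,o_j\}$. By induction, the product $\tau$ of all the batches is a uniform permutation of the open wires.

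The cycles of $\tau\s_H$ that meet the open wires correspond to the cycles of $\tau\bar\s_H$, where $\bar\s_H$ is the first-return map to the open wires. This permutation is uniform for every $H$. The appended switches do not change $k$, since their wires are tied. So appending them, and then counting all cycles, multiplies $\Phi$ by $\delta(\delta+1)\cdots(\delta+s-1)$.

{\em Ties and forced switches.} A tie between wires $a$ and $b$ has the same effect as two consecutive forced switches $(a\,b)$. Suppose that there are $T$ forced switches after all ties are replaced. Adding one switch to a state multiplies $q^{k-1}\delta^{c}$ by at least $\theta=\min\{\delta,1/\delta\}/\max\{1,q\}$. If we give the forced switches weight $\Omega$ instead, $\Phi$ is therefore multiplied by $\Omega^T$ and by a factor in $[1,(1+1/\theta\Omega)^T]$. An integer $\Omega=O(T)$ makes this factor at most $2$.

{\em The ribbon graph.} Take the wires as vertices and the switches as edges, ordered around each vertex as in the sequence. Mark the corner between the last and the first edge at each vertex. Starting from the mark at $a$, the curve $\gamma_H$ follows edges in increasing order until it reaches the mark at $\s_H(a)$. Every face passes a mark, so $f(H)$ is the number of cycles of $\s_H$. (This correspondence is classical; compare \cite{GY}.) We now have the sum in (\ref{cluster}), with edge weights $y_e$ in place of $\beta$.

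{\em Weights.} Two edges in series, with weights $y$ and $y'$, act as one edge of weight $yy'/(y+y'+q\delta)$, with an overall factor $y+y'+q\delta$. Two parallel edges placed side by side act as one edge of weight $y+y'+\delta yy'$. So a path of $j$ edges of weight $\beta$ acts as an edge of some weight $\beta_j\leq\beta/j$, and $\beta_{j+1}/\beta_j\geq\beta/(2\beta+q\delta)$.

Given a small $\eta$, take the least $j$ with $\beta_j\leq\eta$. Then $j=O(1/\eta)$ and $\beta_j=\Theta(\eta)$. Placing $l$ such paths side by side gives the weight $((1+\delta\beta_j)^l-1)/\delta$. For the least $l$ at which this reaches $y_e$, it exceeds $y_e$ by at most $(1+\delta y_e)\eta$, and $l=O(1+y_e/\eta)$. All $y_e$ and $1/y_e$ are polynomially bounded. Hence an inverse polynomial $\eta$ keeps the total error below a factor $2$.
\done

\section{A network with two phases}\label{phases}

A {\em block} is a network in which some of the open wires are designated as {\em ports}. In a state $H$, follow $\s_H$ from a port until it next reaches an open wire. If that wire is not a port, we say that the port is {\em lost}. If it is the port itself, the port {\em returns}. The {\em pattern} of $H$ records, for every port, either that it is lost or which port it reaches. Let $R_p$ be the law on patterns in which each port independently returns with probability $p$, and is otherwise lost.

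\begin{thm}\label{block}
If $\Lambda>2$, there are distinct $p_0,p_1\in(0,1)$ with the following property. For all $t\geq1$, $\eta>0$, and positive $\pi_0,\pi_1$ with sum $1$, there is a block with $t$ ports and rational weights whose random pattern is within total variation distance $\eta$ of $\pi_0R_{p_0}+\pi_1R_{p_1}$.
\end{thm}

As in \cite{GJ}, the two phases come from a discontinuous transition on the complete graph. This transition was found for the component weight by Bollob\'as, Grimmett and Janson \cite{BGJ}, and for integer cycle weights by Bj\"ornberg \cite{Bj}. To treat both weights together, we combine the coloring argument of \cite{BGJ} with Berestycki's comparison of cycles and components \cite{Be}.

\medskip
\pf
We define a limiting model, analyze it in three lemmas, and then add the ports.

Choose $(q_*,\delta_*)$ among $(q,\delta)$, $(1,\delta)$ and $(q,1)$ so that $q_*\delta_*=\Lambda$. Let $b=\Lambda-1>1$. Take $n$ {\em ordinary} wires and $s=\lceil\gamma n\rceil$ open wires, where the constant $\gamma>0$ is chosen in Lemma \ref{calculus}, and put $N=n+s$. Under the law $P_\lambda$, switches arrive on each pair of wires as an independent Poisson process of rate $\lambda/n$ during the time interval $[0,1]$. They form a sequence $H$. In this model, components are taken in the graph $H$ without ties. A component is {\em free} if it has no open wire, and $k^\circ$ is the number of free components. An ordinary wire is {\em grounded} if its component is not free. Let $G_\lambda$ be the probability law proportional to
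$$q_*^{k^\circ}\,\delta_*^{c}\,P_\lambda .$$

For fixed $n$, networks approximate this law. List all pairs of wires $l$ times over, each with weight $\lambda/nl$. If $(q_*,\delta_*)=(q,\delta)$, tie only the open wires. If it is $(1,\delta)$, tie all wires. If it is $(q,1)$, tie the open wires, replace each switch $(a\,a')$ by a switch between two new non-open wires tied to $a$ and $a'$, and multiply its weight by $\delta$. Using such a switch always removes exactly one closed cycle. In each case, the law of the sequence of chosen switches tends to $G_\lambda$ in total variation as $l\to\infty$. Also $G_\lambda$ is continuous in $\lambda$, so $\lambda$ may be made rational. It is therefore enough to work with $G_\lambda$.

For $0\leq x\leq1$ define
$$\Psi_\lambda(x)=-x\log x-(1-x)\log(1-x)+x\log b
-\lambda x(1+\gamma-x)-\frac{\lambda}{2}\Big(1-\frac1b\Big)x^2 .$$

\begin{lemma}\label{calculus}
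There are $\gamma,\lambda_*>0$ such that $\Psi_{\lambda_*}$ has exactly two maximizers $0<x_1<x_0<1$, and $\lambda_*x_0<b$. The maximizers of $\Psi_\lambda$ tend to $x_0$ as $\lambda\uparrow\lambda_*$, and to $x_1$ as $\lambda\downarrow\lambda_*$.
\end{lemma}
\pf
The last three terms of $\Psi_\lambda$ equal $hx-\frac12Jx(1-x)$, where
$$J=\frac{\lambda(b+1)}{b},\qquad h=\log b-\lambda\Big(\gamma+\frac{b-1}{2b}\Big).$$
Define $\lambda_*$ by $h=0$. Then $\Psi_{\lambda_*}$ is symmetric about $1/2$, with second derivative $J-1/(x(1-x))$. If $J>4$, it has exactly two maximizers $x_0>1/2$ and $x_1=1-x_0$, and they depend continuously on $J$. At $\gamma=0$ we have
$$\lambda_*=\frac{2b\log b}{b-1},\qquad J=\frac{2(b+1)\log b}{b-1},\qquad x_0=\frac{b}{b+1}.$$
Here $J>4$ and $\lambda_*x_0<b$, because $2(b-1)/(b+1)<\log b<(b^2-1)/2b$ for $b>1$. Both conditions persist for small $\gamma>0$. Finally, all maximizers of $\Psi_\lambda$ are at least $1/2$ when $h>0$, and at most $1/2$ when $h<0$. The last statement follows by continuity.
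\done

Fix this $\gamma$, and a compact interval $I$ around $\lambda_*$ on which every maximizer $x$ of $\Psi_\lambda$ satisfies $\lambda x<b$. For $x<1$, let $\alpha(x,\lambda)\in(0,1)$ be the solution of
\begin{equation}\label{alpha}
\alpha=(1-x)\big(1-\exp(-\lambda(\gamma+\alpha))\big).
\end{equation}
By concavity it is unique. It is continuous in $(x,\lambda)$ and strictly decreasing in $x$. Thus $\alpha_i=\alpha(x_i,\lambda_*)$ satisfy $\alpha_0<\alpha_1$.

Let $K=8\lceil(\log n)^{1/4}\rceil$, and call a cycle or component {\em small} if it has at most $K$ wires. Let $k_K$ be the number of small free components. A switch is {\em bad} if, when it arrives, it splits off a small cycle or has both wires in one small component. Let $D$ be the number of bad switches. A {\em stray} cycle is a small cycle that is not a whole component.

\begin{lemma}\label{stray}
Let $\mathcal{A}$ be the event $D\leq n/\sqrt{\log n}$. Then $n^{-1}\log P_\lambda(\mathcal{A}^c)\to-\infty$, uniformly on $I$. On $\mathcal{A}$, the stray cycles contain $o(n)$ wires, and $k^\circ$ and $c$ both equal $k_K+o(n)$.
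\end{lemma}
\pf
At any time, at most $2KN$ pairs of wires would give a bad switch. So $D$ is dominated by a Poisson variable of mean $O(K)$, and $P_\lambda(D\geq d)\leq(O(K)/d)^d$. This proves the first statement.

Merging two cycles cannot increase the number of stray cycles: if the result is stray, then one of the two was stray. A split increases it only if the switch is bad, and then by at most $2$. So there are at most $2D$ stray cycles, and they contain at most $2KD=o(n)$ wires on $\mathcal{A}$. Each of $k^\circ$, $c$ and $k_K$ is within $2D+N/K=o(n)$ of the number of small free components that consist of a single cycle.
\done

Call $H$ {\em $(\alpha,\e)$-regular} if
\begin{enumerate}
\item[(a)] the number of grounded wires is within $\e n$ of $\alpha n$;
\item[(b)] at most $\e n$ wires lie in free components that are not small;
\item[(c)] for all but $\e n$ grounded wires $a$, one of $\s_H(a),\dots,\s_H^K(a)$ is open.
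\end{enumerate}

\begin{lemma}\label{regular}
Let $\lambda_n\to\lambda$ in $I$, and let $\e>0$. With $G_{\lambda_n}$-probability tending to $1$, the sequence $H$ is $(\alpha(x,\lambda),\e)$-regular for some maximizer $x$ of $\Psi_\lambda$.
\end{lemma}
\pf
For a set $U$ of ordinary wires, let $e(U)$ be the number of switches inside $U$. Define a measure on pairs $(U,H)$ by
$$\nu=b^{|U|-e(U)}\,\mathbf{1}[\text{no switch has exactly one wire in }U]\,P_{\lambda_n}.$$
The mass of the pairs with $|U|=j$ is
\begin{equation}\label{mass}
\binom nj b^j\exp\Big(-\frac{\lambda_n}{n}\Big[j(N-j)+\Big(1-\frac1b\Big)\binom j2\Big]\Big)
=\exp\big(n\Psi_\lambda(j/n)+o(n)\big).
\end{equation}
Let $\hat\nu$ be the normalization of $\nu$. Given $U$, the switches inside $U$ and inside its complement are independent Poisson processes, of rates $\lambda_n/bn$ and $\lambda_n/n$ per pair.

Call $U$ {\em admissible} if it is a union of small free components. The number of these components is then within $D$ of $|U|-e(U)$. Expanding $\Lambda^{k_K}=(1+b)^{k_K}$ and using Lemma \ref{stray}, we get on $\mathcal{A}$
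\begin{equation}\label{compare}
q_*^{k^\circ}\delta_*^{c}=\exp(o(n))\sum_{U\ \mathrm{admissible}}b^{|U|-e(U)}.
\end{equation}
The left side and the sum on the right are always at most $\exp(O(n))$. So $\mathcal{A}^c$ contributes a superexponentially small amount to the integral of either.

Take $j=\lfloor xn\rfloor$ for a maximizer $x$. Given $U$ of size $j$, the graph on $U$ has mean degree at most $\lambda x/b+o(1)<1$. The component of a given wire therefore has bounded expected size, and is small with probability $1-O(1/K)$. By Harris's inequality for decreasing events, $U$ is admissible with probability at least $(1-O(1/K))^n=\exp(-o(n))$. By (\ref{mass}) and (\ref{compare}), the normalizing constant of $G_{\lambda_n}$ is at least $\exp(-o(n))$ times that of $\nu$. Hence, for every event $\mathcal{F}$,
$$G_{\lambda_n}(\mathcal{F})\leq\exp(o(n))\;
\hat\nu\big(\mathcal{F}\cap\mathcal{A}\cap\{U\text{ admissible}\}\big)+o(1).$$
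It suffices to show that the $\hat\nu$-probability here is exponentially small in $n$ when $\mathcal{F}$ is the failure of the lemma. By (\ref{mass}), we may condition on a set $U$ with $|U|/n$ as close as we like to a maximizer $x$.

For (a), explore from the open wires, processing one wire at a time, as in \cite{Karp}. Each ordinary wire outside $U$ has its own sequence of independent coins, with success probability $1-\exp(-\lambda_n/n)$, and is discovered at its first success. If exactly $a$ wires are grounded, the exploration lasts $s+a$ steps, and exactly $a$ wires have a success among their first $s+a$ coins. The number with such a success is binomial, with parameters $n-|U|$ and $1-\exp(-\lambda_n(s+a)/n)$. By (\ref{alpha}) and Hoeffding's inequality, the probability is exponentially small uniformly over $a$ with $|a/n-\alpha(x,\lambda)|>\e$.

For (b) and (c), use the symmetry of the process outside $U$. It lets us run the process first, and then choose the open wires as a uniform $s$-subset of the complement of $U$. A given subset of at least $\e n/4$ of these wires receives no open wire with probability at most $(1-\e n/4N)^s$, which is exponentially small. There are at most $2^{N/K}=\exp(o(n))$ unions of components that are not small, and for admissible $U$ they lie outside $U$. This gives (b).

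A wire that violates (c) lies outside $U$, in a stray cycle or in a cycle that is not small. The stray cycles are negligible on $\mathcal{A}$. Cut each cycle that is not small into arcs with between $K/4$ and $K/2$ wires. If a wire violates (c), the arc after its own has no open wire. So if $\e n/2$ wires in these cycles violate (c), some union of arcs with at least $\e n/4$ wires has no open wire. There are at most $2^{4N/K}$ unions of arcs, and the same estimate gives (c).
\done

We now finish the proof of Theorem \ref{block}. Say that $H$ is in {\em phase $1$} if more than $(\alpha_0+\alpha_1)n/2$ wires are grounded, and in {\em phase $0$} otherwise. By Lemmas \ref{calculus} and \ref{regular}, the probability of phase $1$ tends to $0$ for fixed $\lambda$ just below $\lambda_*$, and to $1$ for fixed $\lambda$ just above. It is continuous in $\lambda$. So for any positive $\pi_0',\pi_1'$ with sum $1$, there are $\lambda_n\to\lambda_*$ such that phase $i$ has probability $\pi_i'$ for all large $n$.

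Fix $t$ ordinary wires $a_1,\dots,a_t$. Since $G_{\lambda_n}$ is symmetric in the ordinary wires, they behave as a uniform sample. By Lemma \ref{regular}, in phase $i$ they are asymptotically independent, each being grounded with probability $\alpha_i$. Moreover, with probability tending to $1$, those that are not grounded lie in distinct components, and from each grounded one $\s_H$ reaches an open wire before it reaches any $a_j$. Each modification below changes the total weight of $H$ by a factor between two positive constants independent of $n$. So the exceptional event remains negligible.

Suppose $(q_*,\delta_*)$ is $(q,\delta)$ or $(1,\delta)$. Make $a_1,\dots,a_t$ into ports, opening them and tying them to the ground. A grounded $a_j$ is lost and does not change the weight. Any other $a_j$ returns and divides the weight by $q_*\delta_*=\Lambda$. In phase $i$, each port thus contributes an average factor $z_i$ and returns with probability $p_i$, where
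\begin{equation}\label{return}
z_i=\alpha_i+\frac{1-\alpha_i}{\Lambda},\qquad p_i=\frac{1-\alpha_i}{1-\alpha_i+\Lambda\alpha_i}.
\end{equation}

Suppose instead that $(q_*,\delta_*)=(q,1)$. For each $j$, add a port $r_j$, another open wire $o_j$, and a wire $a_j'$ tied to $a_j$. Append the switches $(r_j\,a_j')$ and $(a_j'\,o_j)$, with weight $1$. If neither is used, $a_j'$ is a closed cycle and the factor is $\delta$. Each of the other three choices has factor $1$ if $a_j$ is grounded, and $1/q$ otherwise. The port is lost exactly when both are used. With $\zeta_i=\alpha_i+(1-\alpha_i)/q$, we get
$$z_i=\delta+3\zeta_i,\qquad p_i=\frac{\delta+2\zeta_i}{\delta+3\zeta_i}.$$

In both cases $p_0\neq p_1$, and the law of the pattern tends to a mixture of $R_{p_0}$ and $R_{p_1}$ with coefficients proportional to $\pi_i'z_i^t$. Choose $\pi_i'$ proportional to $\pi_iz_i^{-t}$, take $n$ large, and approximate $G_{\lambda_n}$ by a network.
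\done

\section{Proof of Theorem \ref{mainthm}(ii)}\label{reduction}

We follow the strategy of Sly and Sun \cite{Sly,SS}, in which the phases of blocks encode the sides of a cut. By \cite{BK}, there is an $\e_0>0$ such that it is NP-hard to approximate the maximum cut of a cubic graph $\Gamma$ with vertex set $V$ within an additive error $\e_0|V|$.

Take $p_0,p_1$ from Theorem \ref{block}, and put
$$u_i=2+(\delta-1)p_i,\qquad \omega=\frac{u_0+u_1}{2\sqrt{u_0u_1}}.$$
Since $Z\neq1$, we have $u_0\neq u_1$, so $\omega>1$. Let $r$ be a large constant and $\Delta=\max\{\delta,1/\delta\}^{3r}$. Let $\B$ be the block of Theorem \ref{block} with
$$t=3r,\qquad \eta=\frac{1}{2\Delta},\qquad \pi_i=\frac{(2u_i)^{-3r/2}}{S},$$
where $S$ makes $\pi_0+\pi_1=1$. This block does not depend on $\Gamma$.

Form a network $\N$ from one copy of $\B$ for each vertex of $\Gamma$, with all the grounds tied together. For every edge of $\Gamma$, match $r$ ports of one block with $r$ ports of the other, using each port once. The ports stay tied to the ground but are no longer open. For each matched pair $a,a'$, add a new open wire $o$ and append
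\begin{equation}\label{coupling}
(a\,a')\ \text{with weight }1,\qquad (a\,o)\ \text{forced},\qquad (a\,a')\ \text{with weight }1.
\end{equation}

The new switches do not change $k$, and $k-1$ is additive over the blocks. A closed cycle of $\N$ is either a closed cycle of a block or passes through a port. Those of the second kind are determined by the patterns and the new switches. Therefore
$$\Phi(\N)=\Phi(\B)^{|V|}\;\mathbb{E}F,$$
where the blocks have independent random patterns, and $F$ is the sum, over choices of the new switches, of $\delta$ raised to the number of closed cycles through ports.

Changing the pattern of one block affects only the cycles through its $3r$ ports, so it changes $F$ by a factor at most $\Delta$. We may thus replace the laws of the patterns, one block at a time, by $\pi_0R_{p_0}+\pi_1R_{p_1}$. By the choice of $\eta$, each replacement changes $\mathbb{E}F$ by a factor at most $2$.

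After this replacement, every port returns or is lost. The four choices in (\ref{coupling}) give the permutations $(a\,o)$, $(a'\,o)$ and two $3$-cycles. So a matched pair contributes the factor $2+\delta^{\xi}+\delta^{\xi'}$, where $\xi,\xi'\in\{0,1\}$ indicate whether $a,a'$ return. If the two blocks are in phases $i$ and $j$, its mean is $u_i+u_j$. Since $\Gamma$ is cubic, $\mathbb{E}F$ becomes
$$\sum_{\chi:V\to\{0,1\}}\ \prod_{x\in V}\pi_{\chi(x)}\prod_{xy\in E(\Gamma)}\big(u_{\chi(x)}+u_{\chi(y)}\big)^r
=S^{-|V|}\sum_\chi\omega^{\,r\,\mathrm{cut}(\chi)}.$$
It follows that
$$\Big|\log\Phi(\N)-|V|\log\frac{\Phi(\B)}{S}-(r\log\omega)\,\mathrm{maxcut}(\Gamma)\Big|\leq|V|\log4 .$$
Choose $r$ with $\e_0\,r\log\omega>10$. The real constants in this inequality are fixed, and rational approximations to them can be built into the reduction. By Proposition \ref{simulate}, an estimate of $C(\G)$ within a constant factor then gives $\mathrm{maxcut}(\Gamma)$ within $\e_0|V|$ for all large $\Gamma$. So constant-factor approximation of $C$ is NP-hard.

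Finally, $k-1$, $n$ and $g$ are additive under one-vertex joins. The join of $l$ copies of $\G$ therefore has $lm$ edges and polynomial $C(\G)^l$. For $l=\lceil m^{1/\e}\rceil$, an approximation of it within $\exp((lm)^{1-\e})$ gives $C(\G)$ within a factor $\exp(1)$.
\done

\section{Example}\label{example}

The table shows what Theorem \ref{mainthm} gives at five points.

\begin{center}
\begin{tabular}{|c|c|c|c|l|}
\hline
$(X,Y,Z)$ & $q$ & $\delta$ & $\Lambda$ & Approximation\\
\hline
$(5/4,\,1,\,2)$ & $1/2$ & $1/\sqrt2$ & $1/\sqrt2$ & FPRAS\\
\hline
$(2,\,1,\,4)$ & $4$ & $1/2$ & $4$ & NP-hard\\
\hline
$(1,\,1,\,1/9)$ & $0$ & $3$ & $3$ & NP-hard\\
\hline
$(35/8,\,1,\,4/9)$ & $3/2$ & $3/2$ & $9/4$ & NP-hard\\
\hline
$(1,\,1,\,1/2)$ & $0$ & $\sqrt2$ & $\sqrt2$ & not settled here\\
\hline
\end{tabular}
\end{center}

At the fourth point neither weight exceeds $2$. However, almost every component in the model of Section \ref{phases} is a tree, which has one face and so has weight $q\delta=9/4$. Here $b=5/4$. As $\gamma\to0$, the constants of Lemma \ref{calculus} tend to
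$$\lambda_*=10\log\tfrac54,\qquad J=18\log\tfrac54=4.016\ldots,\qquad x_0=\tfrac59,\qquad x_1=\tfrac49 .$$
By (\ref{alpha}), the grounded fractions tend to $\alpha_0=0$ and $\alpha_1=1/5$. By (\ref{return}), the return probabilities tend to $p_0=1$ and $p_1=16/25$. Hence $u_0\to5/2$, $u_1\to58/25$, and $\omega^2\to58081/58000>1$.

\begin{thebibliography}{99}
\small

\bibitem{Anari} N. Anari, Sampling directed Eulerian tours in $\widetilde O(m^{3/2})$ time, arXiv:2605.29566.

\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant, Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid, {\em Ann. of Math.} 199 (2024).

\bibitem{Be} N. Berestycki, Emergence of giant cycles and slowdown transition in random transpositions and $k$-cycles, {\em Electron. J. Probab.} 16 (2011).

\bibitem{BK} P. Berman and M. Karpinski, On some tighter inapproximability results, {\em Proc. ICALP} (1999).

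\bibitem{Bj} J. E. Bj\"ornberg, The free energy in a class of quantum spin systems and interchange processes, {\em J. Math. Phys.} 57 (2016).

\bibitem{BGJ} B. Bollob\'as, G. Grimmett and S. Janson, The random-cluster model on the complete graph, {\em Probab. Theory Related Fields} 104 (1996).

\bibitem{BR1} B. Bollob\'as and O. Riordan, A polynomial invariant of graphs on orientable surfaces, {\em Proc. London Math. Soc.} 83 (2001).

\bibitem{BR2} B. Bollob\'as and O. Riordan, A polynomial of graphs on surfaces, {\em Math. Ann.} 323 (2002).

\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, Spectral gap estimates for interacting particle systems via a Bochner-type identity, {\em J. Funct. Anal.} 232 (2006).

\bibitem{CKS} A. Champanerkar, I. Kofman and N. Stoltzfus, Quasi-tree expansion for the Bollob\'as--Riordan--Tutte polynomial, {\em Bull. Lond. Math. Soc.} 43 (2011); arXiv:0705.3458.

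\bibitem{CGVY} X. Chen, H. Guo, E. Vigoda and X. Yang, An $\widetilde O(n^3)$-time FPRAS for the permanent, arXiv:2609.20717.

\bibitem{CL} X. Chen and K. Liu, An FPRAS for counting common bases of two matroids, arXiv:2610.06724.

\bibitem{GJ} L. A. Goldberg and M. Jerrum, Approximating the partition function of the ferromagnetic Potts model, {\em J. ACM} 59 (2012).

\bibitem{GY} I. Goulden and A. Yong, Tree-like properties of cycle factorizations, {\em J. Combin. Theory Ser. A} 98 (2002).

\bibitem{JVW} F. Jaeger, D. L. Vertigan and D. J. A. Welsh, On the computational complexity of the Jones and Tutte polynomials, {\em Math. Proc. Cambridge Philos. Soc.} 108 (1990).

\bibitem{JS} M. Jerrum and A. Sinclair, Polynomial-time approximation algorithms for the Ising model, {\em SIAM J. Comput.} 22 (1993).

\bibitem{Karp} R. M. Karp, The transitive closure of a random digraph, {\em Random Structures Algorithms} 1 (1990).

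\bibitem{LP} D. A. Levin and Y. Peres, {\em Markov Chains and Mixing Times}, 2nd ed., Amer. Math. Soc., 2017.

\bibitem{MMN} C. Merino, I. Moffatt and S. Noble, The critical group of a combinatorial map, arXiv:2308.13342.

\bibitem{Sly} A. Sly, Computational transition at the uniqueness threshold, {\em Proc. FOCS} (2010).

\bibitem{SS} A. Sly and N. Sun, Counting in two-spin models on $d$-regular graphs, {\em Ann. Probab.} 42 (2014).

\bibitem{Whistler} W. Whistler, Counting spanning quasi-trees of ribbon graphs: determinants and \#P-completeness, arXiv:2607.19713.

\end{thebibliography}

\end{document}
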